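\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\title{On the failure of synchronization for additive noise\\
driven stochastic differential equations of gradient type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In [F.~Flandoli, B.~Gess, and M.~Scheutzow, \textit{Probab.\ Theory Related Fields 168} (2017), 511--556] synchronization by noise was established for large classes of gradient stochastic differential equations (SDEs) $\mathrm dX=-\nabla V(X)\dd t+\sigma\dd W$: solutions which start at different points and share the Brownian motion $W$ approach each other as time tends to infinity. These results require convexity properties of $V$ or restrictions on $\sigma$. They leave open whether every confining gradient SDE synchronizes, and whether its top Lyapunov exponent is always negative. We answer both questions in the negative in every dimension $d\geq2$, which is the largest possible range of dimensions. In the plane our potential is a rotation invariant polynomial whose only critical points are a local maximum at the origin and one circle of minima. The Lyapunov exponent is positive, and the distance between any two distinct solutions has a negative moment which is bounded uniformly in time. We also show that a smooth change of the planar Ornstein--Uhlenbeck potential in an arbitrarily small disc can make the Lyapunov exponent arbitrarily large.
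\end{abstract}

\tableofcontents

\section{Introduction}

A basic question on the dependence of a stochastic differential equation (SDE) on its initial value is whether the initial value is eventually forgotten path by path. Consider the gradient, or overdamped Langevin, equation
\begin{equation}\label{eq:sde}
X^x_t=x-\int_0^t\nabla V(X^x_u)\dd u+\sigma W_t,\qquad x\in\R^d,\ t\geq0,
\end{equation}
where $\sigma>0$, $W$ is a standard Brownian motion in $\R^d$, and $e^{-2V/\sigma^2}$ is integrable. The law of $X^x_t$ converges to the Gibbs measure for every $x$. We say that \eqref{eq:sde} \emph{synchronizes} if $X^x_t-X^y_t\to0$ in probability for all $x,y\in\R^d$. This property is implied by both notions of synchronization in \cite{FGS}, which ask a random attractor or a random point attractor to be a single point.

In dimension one synchronization follows from the preservation of order (see \cite{CF,FGS2}). In higher dimensions it has been proved for small noise and suitable potentials (see \cite{MS,Tearne}) and for particular non-convex potentials (see \cite{LPP}, and \cite{GT} for stochastic partial differential equations). Flandoli, Gess, and Scheutzow \cite{FGS} developed a general theory. For gradient SDEs it reduces synchronization, up to a mild geometric condition, to local stability, for which a negative top Lyapunov exponent is sufficient. They verify local stability for classes of potentials when the noise is small or large. For potentials $V(x)=g(|x|^2)$ with convex $g$, such as the Mexican hat $(|x|^2-1)^2$, they verify it at every noise level. Their work leaves open whether local stability and synchronization hold for \emph{all} confining gradient SDEs.

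There are reasons to expect a positive answer. The process \eqref{eq:sde} is reversible, the noiseless dynamics is a gradient flow, and an integration by parts shows that the sum of the Lyapunov exponents is strictly negative. The examples of non-synchronization known to us lie outside the class \eqref{eq:sde}. They use a non-gradient drift \cite{BBP,CE}, degenerate noise \cite{Vorkastner}, or state dependent noise \cite{LeJan85}. The closest one is due to Burdzy, Chen, and Pal \cite{BCP} and concerns Brownian motion on a three-dimensional torus which is reflected at a ball. Our main result shows that the answer is nevertheless negative whenever $d\geq2$, even for polynomial potentials of a very simple shape.

\begin{theorem}\label{thm:intro}
Let $d\in\{2,3,\dots\}$ and $\sigma\in(0,\infty)$. Then there exist $p,\lambda\in(0,\infty)$ and a polynomial $V\colon\R^d\to[0,\infty)$, with Hessian bounded from below and with $e^{-2V/\sigma^2}$ integrable, such that the solutions of \eqref{eq:sde} have the following properties for all $x,v\in\R^d$ with $(v_1,v_2)\neq0$:
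\begin{enumerate}
\item\label{it:intro1} almost surely
\begin{equation}
\liminf_{t\to\infty}\frac1t\ln\bigl|\bigl(\tfrac{\partial}{\partial x}X^x_t\bigr)v\bigr|\geq\lambda,
\end{equation}
\item\label{it:intro2} and
\begin{equation}\label{eq:intro}
\sup_{t\geq0}\EE\bigl[|X^{x+v}_t-X^x_t|^{-p}\bigr]<\infty .
\end{equation}
\end{enumerate}
If $d=2$, then $V$ can be chosen rotation invariant, with no critical points other than a non-degenerate local maximum at the origin and one circle of global minima.
\end{theorem}

We deduce Theorem~\ref{thm:intro} from Theorem~\ref{thm:main} in Subsection~\ref{sub:main}. Inequality \eqref{eq:intro} excludes synchronization, even along a sequence of times. Theorem~\ref{thm:main} also shows that the statistical equilibrium of the flow has no atoms. The last sentence of Theorem~\ref{thm:intro} shows that the convexity of $g$ in the result of \cite{FGS} cannot be weakened to the requirement that $g'$ changes sign only once. In Theorem~\ref{thm:OU} we obtain arbitrarily large Lyapunov exponents from potentials on $\R^2$ which equal $|x|^2/2$ outside an arbitrarily small disc and whose Gibbs measures are arbitrarily close to the Gaussian one.

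We now describe the proof. Jentzen, Kuckuck, M\"uller-Gronbach, and Yaroslavtseva \cite{JKMY} bound the distance between two solutions of an additive noise SDE from above on finite time intervals. Their idea is to let the derivative process appear only inside a slowly growing, logarithmic, norm-type function, whose expectation can be controlled although the moments of the derivative cannot. Our lower bound on an infinite time interval also involves the logarithm of a norm. We let the norm under the logarithm depend on the position. In the plane we work with $\ln\|v\|_x$, where
\begin{equation}\label{eq:norm}
\|v\|_x^2=(1+m)^2v_{\mathrm{tan}}^2+(1-m)^2v_{\mathrm{rad}}^2 .
\end{equation}
Here $v_{\mathrm{tan}}$ and $v_{\mathrm{rad}}$ are the tangential and the radial component of $v$ at $x$, and $m\in(0,1)$ is a function of $|x|$ which we are free to choose. The argument has three steps.

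First, every choice of $m$ yields an explicit approximation of the Lyapunov exponent, with an error which is quadratic in an explicit residual. The constant in the error bound does not depend on the potential. Second, we construct a high barrier around the unit disc, together with a matching function $m$, for which the residual and the contribution to the exponent are both arbitrarily small. This step is guided by the computation of Burdzy, Chen, and Jones \cite{BCJ} that the corresponding exponent of reflected Brownian motion in the exterior of a disc is exactly zero. Third, we show that a weak attraction towards the disc makes a positive contribution of first order. In two dimensions the process can then be confined at an arbitrarily small cost, by a potential which grows logarithmically over a long range.

Several classical ideas enter as well. Lyapunov exponents are expressed through stationary measures as in the Furstenberg--Khasminskii formula (see \cite{Arnold}). We compare these measures with Poisson kernels, in the manner of the Ott--Antonsen ansatz \cite{OA}. The passage from a positive exponent to negative moments of the distance follows the approach of Baxendale and Stroock \cite{BS}. We prove the versions that we need.

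Section~\ref{sec:stat} fixes the setting and derives a system of ordinary differential equations for the stationary measures of the linearized equation. Section~\ref{sec:bound} contains the estimate for the Lyapunov exponent. In Section~\ref{sec:constr} we construct smooth potentials with a positive exponent, and in Section~\ref{sec:poly} we replace them by polynomials. Section~\ref{sec:two} passes from the linearized equation to pairs of solutions. The main theorems are proved in Section~\ref{sec:main}.

\section{Stationary measures for linearized gradient SDEs}\label{sec:stat}

In Subsection~\ref{sub:setting} we introduce the potentials and the exponents used in the rest of the article. Lemma~\ref{lem:fourier} in Subsection~\ref{sub:fourier} rewrites stationarity in logarithmic polar coordinates. Until the proof of Theorem~\ref{thm:intro} at the very end we take $d=2$ and $\sigma=1$. The letter $C$ denotes finite constants which may change from line to line.

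\subsection{Admissible potentials and their Lyapunov exponents}\label{sub:setting}

We call $V\colon\R^2\to[0,\infty)$ \emph{admissible} if $V(x)=g(|x|^2)$ for a function $g\in C^\infty([0,\infty))$ which agrees with a non-constant polynomial on some half-line. For such $V$ there are $K\geq1$ and $\ell\in\N$ with
\begin{equation}\label{eq:growth}
D^2V(x)\geq-K,\qquad |D^2V(x)|\leq K(1+|x|)^{\ell-1},\qquad |\nabla V(x)|\geq K^{-1}|x|^\ell-K .
\end{equation}
The process $Y=X^x-W$ solves an ordinary differential equation and satisfies $\frac{\mathrm d}{\mathrm dt}|Y_t|\leq K|Y_t|+|\nabla V(W_t)|$. Hence \eqref{eq:sde} has a unique global solution for every continuous path of $W$, and this solution is smooth in $x$. The diffusion is elliptic, and its unique invariant probability measure is the Gibbs measure $\Pi$ with density proportional to $e^{-2V}$.

The derivative $J^x_t=\frac\partial{\partial x}X^x_t$ solves $\frac{\mathrm d}{\mathrm dt}J^x_t=-D^2V(X^x_t)J^x_t$. For $v$ in the unit circle $\Sp$ put $Q(x,v)=\langle v,D^2V(x)v\rangle$ and $v_t=J^x_tv/|J^x_tv|$. Then
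\begin{equation}\label{eq:FK}
\ln|J^x_tv|=-\int_0^tQ(X^x_u,v_u)\dd u,
\end{equation}
and $(X^x_t,v_t)$ is a Feller process on $\R^2\times\Sp$ with generator
\begin{equation}
\mc GF=\tfrac12\Delta_xF-\langle\nabla V(x),\nabla_xF\rangle-\langle D^2V(x)v-Q(x,v)v,\nabla_vF\rangle .
\end{equation}
Let $\mc M(V)$ be the set of probability measures $\mu$ on $\R^2\times\Sp$ with first marginal $\Pi$ such that $\int\mc GF\dd\mu=0$ for all $F\in C_c^\infty(\R^2\times\Sp)$. Define
\begin{equation}
\lambda(\mu)=-\int Q\dd\mu,\qquad \lambda_*(V)=\inf_{\mu\in\mc M(V)}\lambda(\mu).
\end{equation}
By the Krylov--Bogoliubov argument $(X^x_t,v_t)$ has an invariant probability measure, and this measure belongs to $\mc M(V)$. Integrating \eqref{eq:FK} against it shows that the top Lyapunov exponent satisfies
\begin{equation}\label{eq:top}
\ltop(V):=\lim_{t\to\infty}\frac1t\int\EE\bigl[\ln|J^x_t|\bigr]\,\Pi(\mathrm dx)\geq\lambda_*(V).
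\end{equation}

We identify $\R^2$ with $\mathbb C$ and use the variable $s=\ln|x|$. With an admissible $V$ we associate
\begin{equation}\label{eq:data}
\begin{gathered}
U(s)=\tfrac{\mathrm d}{\mathrm ds}V(e^s),\qquad b=U'-2U,\qquad \rho(s)=e^{-2V(e^s)},\qquad Z=\int_\R e^{2s}\rho(s)\dd s,\\
Lf=\tfrac12f''-Uf'=\frac{(\rho f')'}{2\rho}.
\end{gathered}
\end{equation}
We have $\rho'=-2U\rho$ and $0<\rho\leq1$, and we write $\rho(-\infty)=e^{-2V(0)}$. The functions $U$ and $b$ are $O(e^{2s})$ as $s\to-\infty$. As $s\to\infty$ they grow at most exponentially, while $\rho$ decays faster than every exponential. Integrals without limits and without a measure are taken over $\R$ with respect to $\mathrm ds$.

\subsection{Fourier coefficients of stationary measures}\label{sub:fourier}

\begin{lemma}\label{lem:fourier}
Let $V$ be admissible and let $\mu\in\mc M(V)$. Then there exist $f_k\in C^\infty(\R,[-1,1])$, $k\geq0$, with $f_0=1$ such that
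\begin{enumerate}
\item\label{it:decay} $f_k$, $f_k'$, and $f_k''$ tend to zero faster than every power of $k$, locally uniformly on $\R$,
\item for all $k\geq1$
\begin{equation}\label{eq:system}
\tfrac1kLf_k-2kf_k+\tfrac b2(f_{k-1}-f_{k+1})=0,
\end{equation}
\item and
\begin{equation}\label{eq:lambda}
Z\lambda(\mu)=-\tfrac12\rho(-\infty)-\int\tfrac b2(1-f_1)\rho .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
For $x\neq0$ write $x=e^{s+i\theta}$ and $v=ie^{i(\theta+\varphi)}$, so that $\varphi$ is the angle between the tangential direction and $v$. The matrix $D^2V(x)$ has the tangential eigenvalue $e^{-2s}U$ and the radial eigenvalue $e^{-2s}(U'-U)=e^{-2s}(U+b)$. Therefore
\begin{equation}\label{eq:Q}
Q=e^{-2s}(U+b\sin^2\varphi).
\end{equation}
For fixed $x$ the linear flow generated by $-D^2V(x)$ moves the angle according to $\frac{\mathrm d}{\mathrm dt}\varphi=-e^{-2s}b\sin\varphi\cos\varphi$. Moreover $\Delta_x=e^{-2s}(\partial_s^2+\partial_\theta^2)$, and for fixed $v$ we have $\partial\varphi/\partial\theta=-1$. On functions of $(s,\varphi)$ we thus have $\mc G=e^{-2s}\mc A$ with
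\begin{equation}
\mc A=L+\tfrac12\partial_\varphi^2-\tfrac b2\sin(2\varphi)\,\partial_\varphi .
\end{equation}

Since the first marginal of $\mu$ is $\Pi$, the law of $(s,\varphi)$ under $\mu$ is $Z^{-1}e^{2s}\rho(s)\dd s\,\nu_s(\mathrm d\varphi)$ with probability measures $\nu_s$. Hence
\begin{equation}\label{eq:weak}
\iint\mc AF(s,\varphi)\,\nu_s(\mathrm d\varphi)\,\rho(s)\dd s=0
\end{equation}
for every smooth compactly supported $F$ on the cylinder. The operator $\mc A$ is elliptic with smooth coefficients. By elliptic regularity, $\nu_s$ can be chosen to have a density which is smooth in $(s,\varphi)$. The functions $f_k(s)=\int\cos(2k\varphi)\,\nu_s(\mathrm d\varphi)$ then satisfy \ref{it:decay}.

Take $F=\psi(s)\cos(2k\varphi)$ in \eqref{eq:weak}. The symmetry of $L$ with respect to $\rho$ and the identity $2\sin(2\varphi)\sin(2k\varphi)=\cos(2(k-1)\varphi)-\cos(2(k+1)\varphi)$ give \eqref{eq:system}. Finally, \eqref{eq:Q} yields $Z\lambda(\mu)=-\int(U+\frac b2(1-f_1))\rho$, and $\int U\rho=-\frac12\int\rho'=\frac12\rho(-\infty)$.
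\end{proof}

\section{Estimates for Lyapunov exponents through position dependent norms}\label{sec:bound}

The goal of this section is the explicit lower bound in Proposition~\ref{prop:bound}. Its proof combines the stability estimate in Lemma~\ref{lem:stab} with the identity in Lemma~\ref{lem:dual}. That identity comes from testing the stationary measure with the logarithm of the norm \eqref{eq:norm}.

A \emph{profile} is a function $m\in C^\infty(\R,(0,1))$ with $m+|m'|+|m''|\leq Ce^{-2|s|}$. In particular $\sup m<1$. Given an admissible potential and a profile, we put
\begin{equation}\label{eq:AB}
\begin{gathered}
A=Lm-2m+\tfrac b2(1-m^2),\qquad B=\tfrac12(m')^2-2m^2,\\
r_k=Am^{k-1}+(k-1)Bm^{k-2},\qquad \mc R=\sum_{k\geq1}\frac{r_k^2}k .
\end{gathered}
\end{equation}
Since $L(m^k)=km^{k-1}Lm+\frac12k(k-1)m^{k-2}(m')^2$, the functions $r_k$ are the residuals of the sequence $(m^k)_{k\geq0}$ in \eqref{eq:system}:
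\begin{equation}\label{eq:res}
\tfrac1kL(m^k)-2km^k+\tfrac b2(m^{k-1}-m^{k+1})=r_k .
\end{equation}
The bounds after \eqref{eq:data} show that $A$ and $B$ belong to $L^1(\rho\dd s)\cap L^2(\rho\dd s)$. As $\sup m<1$, it follows that $\int\mc R\rho$ and $\sum_k\int|r_k|\rho$ are finite.

\subsection{Stability of stationary measures}

\begin{lemma}\label{lem:stab}
Let $V$ be admissible, let $m$ be a profile, let $\mu\in\mc M(V)$, and let $f_k$, $k\geq0$, be as in Lemma~\ref{lem:fourier}. Then
\begin{equation}
\int\sum_{k\geq1}k\,(f_k-m^k)^2\rho\leq\frac14\int\mc R\rho .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Put $z_k=f_k-m^k$ and $\Sigma=\sum_{k\geq1}kz_k^2$. Then $z_0=0$ and $|z_k|\leq2$, and all series below converge locally uniformly by Lemma~\ref{lem:fourier}\ref{it:decay}. Subtracting \eqref{eq:res} from \eqref{eq:system} gives
\[
\tfrac1kLz_k-2kz_k+\tfrac b2(z_{k-1}-z_{k+1})=-r_k .
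\]
Multiply by $z_k$ and sum over $k\geq1$. The terms containing $b$ cancel, because $\sum_kz_k(z_{k-1}-z_{k+1})=z_0z_1=0$. Hence
\begin{equation}\label{eq:energy}
2\Sigma=\sum_{k\geq1}\tfrac1kz_kLz_k+\sum_{k\geq1}r_kz_k\leq\sum_{k\geq1}\tfrac1kz_kLz_k+\sqrt{\mc R\Sigma}.
\end{equation}

Fix $\chi\in C_c^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-1,1]$, and put $\chi_n(s)=\chi(s/n)^2$. Then $(\chi_n')^2\leq Cn^{-2}\chi_n$. Integration by parts gives
\[
\int\chi_n^2z_k(Lz_k)\rho=-\frac12\int\bigl((\chi_nz_k)'\bigr)^2\rho+\frac12\int(\chi_n')^2z_k^2\rho\leq Cn^{-2}\int\chi_nz_k^2\rho .
\]
Moreover,
\[
\sum_{k\geq1}\frac{z_k^2}k\leq2\sum_{k\geq1}\frac{|z_k|}k\leq2\Bigl(\sum_{k\geq1}k^{-3}\Bigr)^{1/2}\sqrt\Sigma\leq3\sqrt\Sigma .
\]
Let $D_n=(\int\chi_n^2\Sigma\rho)^{1/2}$, which is finite. Integrate \eqref{eq:energy} against $\chi_n^2\rho$. Since $\rho\leq1$ and $\chi_n$ is supported in $[-2n,2n]$, the Cauchy--Schwarz inequality yields
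\[
2D_n^2\leq Cn^{-2}\int\chi_n\sqrt\Sigma\,\rho+\int\chi_n^2\sqrt{\mc R\Sigma}\,\rho\leq D_n\Bigl(Cn^{-3/2}+\Bigl(\int\mc R\rho\Bigr)^{1/2}\Bigr).
\]
Let $n\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{An identity from logarithms of norms}

For a unit vector $v$ with angle $\varphi$ as in the proof of Lemma~\ref{lem:fourier}, the norm \eqref{eq:norm} satisfies
\begin{equation}\label{eq:lognorm}
\ln\|v\|_x=\ln|1+me^{2i\varphi}|=\sum_{k\geq1}\frac{(-1)^{k+1}}k\,m^k\cos(2k\varphi).
\end{equation}
The next proof inserts this series into \eqref{eq:weak} term by term.

\begin{lemma}\label{lem:dual}
Let $V$ be admissible, let $m$ be a profile, let $\mu\in\mc M(V)$, and let $f_k$, $k\geq0$, be as in Lemma~\ref{lem:fourier}. Then
\begin{equation}\label{eq:dual}
Z\lambda(\mu)=-\tfrac12\rho(-\infty)+\int\Bigl[\frac{B-2m}{(1+m)^2}-\frac A{1+m}+\sum_{k\geq1}(-1)^{k+1}f_kr_k\Bigr]\rho .
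\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\chi_n$ be as in the proof of Lemma~\ref{lem:stab}. Integrate \eqref{eq:system} against $\chi_nm^k\rho$, move $L$ onto $\chi_nm^k$, and let $n\to\infty$. Since $|f_k|\leq1$, dominated convergence gives
\[
\int\Bigl[f_k\bigl(\tfrac1kL(m^k)-2km^k\bigr)+\tfrac b2m^k(f_{k-1}-f_{k+1})\Bigr]\rho=0 .
\]
Multiply by $(-1)^{k+1}$ and sum over $k\geq1$. The series converges absolutely because $\sup m<1$. Shifting indices shows that
\[
\sum_{k\geq1}(-1)^{k+1}m^k(f_{k-1}-f_{k+1})=m-f_1+\sum_{k\geq1}(-1)^{k+1}f_k(m^{k-1}-m^{k+1}).
\]
In view of \eqref{eq:res} we obtain $\int\frac b2(f_1-m)\rho=\int\sum_k(-1)^{k+1}f_kr_k\,\rho$. Thus \eqref{eq:lambda} becomes
\begin{equation}\label{eq:dual1}
Z\lambda(\mu)=-\tfrac12\rho(-\infty)-\int\tfrac b2(1-m)\rho+\int\sum_{k\geq1}(-1)^{k+1}f_kr_k\,\rho .
\end{equation}
The definition of $A$ gives $-\frac b2(1-m)=(Lm-2m-A)/(1+m)$. An integration by parts and the definition of $B$ give
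\[
\int\frac{Lm}{1+m}\,\rho=\frac12\int\frac{(m')^2}{(1+m)^2}\,\rho=\int\frac{B+2m^2}{(1+m)^2}\,\rho .
\]
Inserting these two relations into \eqref{eq:dual1} proves \eqref{eq:dual}.
\end{proof}

\subsection{Explicit lower bounds for Lyapunov exponents}

Put
\begin{equation}\label{eq:I}
\begin{gathered}
\alpha=\frac{1-m}{(1+m)(1+m^2)},\qquad \beta=\frac1{(1+m)^2}-\frac{m^2}{(1+m^2)^2},\\
I=-\frac{2m}{(1+m)^2}-\alpha A+\beta B-\frac12\mc R .
\end{gathered}
\end{equation}
We have $|\beta|\leq1$. The value $I(s)$ depends only on $U,U',m,m',m''$ at the point $s$.

\begin{prop}\label{prop:bound}
Let $V$ be admissible and let $m$ be a profile. Then
\begin{equation}
Z\lambda_*(V)\geq-\tfrac12\rho(-\infty)+\int I\rho .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $\mu\in\mc M(V)$ and write $f_k=m^k+(f_k-m^k)$ in \eqref{eq:dual}. Summing geometric series gives
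\[
\sum_{k\geq1}(-1)^{k+1}m^kr_k=\frac{m}{1+m^2}\,A-\frac{m^2}{(1+m^2)^2}\,B,
\]
and $\frac1{1+m}-\frac m{1+m^2}=\alpha$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:stab},
\[
\int\sum_{k\geq1}|f_k-m^k|\,|r_k|\,\rho\leq\Bigl(\int\sum_{k\geq1}k(f_k-m^k)^2\rho\Bigr)^{1/2}\Bigl(\int\mc R\rho\Bigr)^{1/2}\leq\frac12\int\mc R\rho .
\]
This proves the bound for $Z\lambda(\mu)$, and $\mu$ was arbitrary.
\end{proof}

\section{Smooth potentials with positive Lyapunov exponents}\label{sec:constr}

We choose $U$ and $m$ separately on $(-\infty,1]$ and on $[1,\infty)$. Lemma~\ref{lem:inner} provides the barrier around the unit disc, and Lemma~\ref{lem:outer} computes the effect of a force outside the barrier. The constant terms in the two lemmas cancel. Proposition~\ref{prop:smooth} combines them with Proposition~\ref{prop:bound}. Throughout the section we normalize $\rho$ by
\[
\rho(s)=\exp\Bigl(-2\int_1^sU(t)\dd t\Bigr),
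\]
and $b,L,A,B,\mc R,I$ are formed from $U$ and $m$ as in \eqref{eq:data}, \eqref{eq:AB}, and \eqref{eq:I}. We abbreviate $c_0=\frac12-\frac{e^{-2}}{1+e^{-2}}$.

\subsection{Barriers with almost vanishing residuals}

\begin{lemma}\label{lem:inner}
Let $\Lambda>0$. Then there exist smooth functions $U\colon(-\infty,1]\to(-\infty,0]$ and $m\colon(-\infty,1]\to(0,1)$ such that
\begin{enumerate}
\item\label{it:in1} $U(s)=0$ and $m(s)=e^{-2s}$ for $s\in[\frac15,1]$,
\item\label{it:in2} on $(-\infty,0]$ the function $e^{-2s}m(s)$ is constant and $e^{-2s}U(s)$ is a smooth function of $e^{2s}\in[0,1]$,
\item\label{it:in3} and
\begin{equation}
-\tfrac12\rho(-\infty)+\int_{-\infty}^1I\rho\dd s\geq-c_0-\Lambda .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $0<\tau\leq\delta\leq\frac1{10}$. Let $y$ be the convolution of $s\mapsto\delta+|s-\delta|$ with a smooth even probability density supported in $[-\tau,\tau]$. Then $y\geq\delta$, $|y'|\leq1$, $y''\geq0$, and $\int y''=2$. Outside the interval $\mc J=[\delta-\tau,\delta+\tau]\subseteq[0,2\delta]$ we have $y(s)=\delta+|s-\delta|$, and on $\mc J$ we have $y\leq2\delta$. Define
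\begin{equation}
m=e^{-2y},\qquad F=\frac{y''+2(1-(y')^2)}{2\cosh^2y},\qquad U(s)=-\coth(y(s))\int_s^\infty e^{2(s-t)}F(t)\dd t .
\end{equation}
The function $F$ is non-negative and supported in $\mc J$. Hence $U\leq0$ everywhere, and $U=0$ and $m=e^{-2s}$ on $[2\delta,1]$. This gives \ref{it:in1}. For $s\leq0$ we have $m(s)=e^{2s-4\delta}$ and
\begin{equation}\label{eq:wall}
U(s)=-c_1e^{2s}\coth(2\delta-s)=-c_1e^{2s}\,\frac{e^{4\delta}+e^{2s}}{e^{4\delta}-e^{2s}},
\end{equation}
where $c_1=\int_\R e^{-2t}F(t)\dd t\geq e^{-4\delta}/\cosh^2(2\delta)\geq\frac12$. This gives \ref{it:in2}.

The function $U$ was chosen so that $A$ vanishes. Indeed, $m'=-2y'm$, $m''=(4(y')^2-2y'')m$, and $1-m^2=2m\sinh(2y)$, so that
\begin{align*}
\frac Am&=(U'-2U)\sinh(2y)+2y'U-y''-2(1-(y')^2)\\
&=2\cosh^2(y)\,\bigl[(U\tanh y)'-2U\tanh y-F\bigr]=0 .
\end{align*}
Furthermore $B=2m^2((y')^2-1)$ is supported in $\mc J$ and $|B|\leq2$. Consequently $\mc R\leq B^2(1-m^2)^{-2}\leq4(1-e^{-4\delta})^{-2}\mathbf 1_{\mc J}$, and
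\begin{equation}\label{eq:Iinner}
I\geq-\frac{2m}{(1+m)^2}-C_\delta\mathbf 1_{\mc J},\qquad\text{where } C_\delta=2+2(1-e^{-4\delta})^{-2}.
\end{equation}

The function $\rho$ is non-decreasing on $(-\infty,1]$ and equals $1$ on $[2\delta,1]$. On the latter interval $I=(\frac m{1+m})'$, so $\int_{2\delta}^1I\rho\dd s\geq-c_0$. By \eqref{eq:Iinner} we have $\int_0^{2\delta}I\rho\dd s\geq-\delta-2\tau C_\delta$, and $I\geq-2e^{2s}$ for $s<0$. Therefore
\begin{equation}\label{eq:innersum}
-\tfrac12\rho(-\infty)+\int_{-\infty}^1I\rho\dd s\geq-c_0-2\tau C_\delta-\Bigl[\delta+\tfrac12\rho(-1)+2\int_{-\infty}^0e^{2s}\rho(s)\dd s\Bigr].
\end{equation}
From \eqref{eq:wall} and $\coth u\geq1/u$ we get, for $s<0$,
\[
\rho(s)\leq\exp\Bigl(-e^{2s}\int_s^0\frac{\mathrm dt}{2\delta-t}\Bigr)=\Bigl(\frac{2\delta}{2\delta+|s|}\Bigr)^{e^{2s}} .
\]
By dominated convergence the bracket in \eqref{eq:innersum} tends to zero as $\delta\to0$, uniformly in $\tau\leq\delta$. Choosing first $\delta$ and then $\tau$ small proves \ref{it:in3}.
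\end{proof}

\subsection{The first order effect of an attracting force}

\begin{lemma}\label{lem:outer}
Let $\kappa>0$, let $U\in C^\infty([1,\infty))$ vanish near $1$ and equal $\kappa e^{2s}$ for all large $s$, let $m(s)=e^{-2s}$ for $s\geq1$, and put
\[
\gamma=\frac{2m^2(1-m)^2}{(1+m^2)^2}.
\]
Then
\begin{equation}
\int_1^\infty I\rho\dd s\geq c_0+\int_1^\infty\bigl[\gamma U-3\bigl(U^2+(U')^2\bigr)\bigr]\rho\dd s .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Here $B=0$ and $A=2mU+\frac12(1-m^2)(U'-2U)$. Put
\[
n=\frac{(1-m)^2}{2(1+m^2)}=\frac12-\frac m{1+m^2},\qquad\text{so that}\qquad n'=\frac{2m(1-m^2)}{(1+m^2)^2}.
\]
Then $\alpha A=2m\alpha U+n(U'-2U)$. Using $\rho'=-2U\rho$ and $U(1)=0$, we integrate by parts and find
\begin{equation}\label{eq:out1}
-\int_1^\infty\alpha A\rho\dd s=\int_1^\infty\bigl[(n'+2n-2m\alpha)U-2nU^2\bigr]\rho\dd s .
\end{equation}
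Next, $-\frac{2m}{(1+m)^2}=(\frac m{1+m}-\frac12)'$, and $\frac m{1+m}-\frac12=-\frac{1-m}{2(1+m)}$ takes the value $-c_0$ at $s=1$. A second integration by parts gives
\begin{equation}\label{eq:out2}
-\int_1^\infty\frac{2m}{(1+m)^2}\,\rho\dd s=c_0-\int_1^\infty\frac{1-m}{1+m}\,U\rho\dd s .
\end{equation}
Since $2m\alpha+\frac{1-m}{1+m}=\frac{1-m^2}{1+m^2}$, the total coefficient of $U\rho$ in \eqref{eq:out1} and \eqref{eq:out2} is
\[
n'+2n-\frac{1-m^2}{1+m^2}=\frac{2m(1-m)(1+m)}{(1+m^2)^2}-\frac{2m(1-m)}{1+m^2}=\gamma .
\]
It remains to bound the quadratic terms. We have $2n\leq1$. As $m\leq e^{-2}$, we also have $|A|\leq|U|+\frac12|U'|$ and
\[
\tfrac12\mc R\leq\frac{A^2}{2(1-m^2)}\leq A^2\leq2U^2+\tfrac12(U')^2. \qedhere
\]
\end{proof}

\subsection{Confinement by slowly growing potentials}

\begin{prop}\label{prop:smooth}
There exist $\Lambda,\eta>0$ and $S_0\geq3$ such that for all $S\geq S_0$ and $\kappa\in(0,e^{-2S}]$ there is an admissible potential $V$ with the following properties:
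\begin{enumerate}
\item\label{it:sm1} $U\leq0$ on $(-\infty,1]$, $U=0$ and $\rho=1$ on $[\frac15,1]$, and $U\geq0$ on $[1,\infty)$,
\item\label{it:sm2} $U(s)=\kappa e^{2s}$ for $s\geq S+1$, and $e^{-18S}\leq\rho(S+1)\leq e^{-2\eta(S-3)}$,
\item\label{it:sm3} and $Z\lambda_*(V)\geq\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix a non-zero $u\in C_c^\infty((1,2),[0,1])$ and a function $\zeta\in C^\infty(\R,[0,1])$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For $\eps,\eta\in(0,1]$, $S\geq3$, $\kappa\in(0,e^{-2S}]$, and $s\geq1$ put $m(s)=e^{-2s}$ and
\begin{equation}
U(s)=\eps u(s)+\eta\,\zeta(s-2)\bigl(1-\zeta(s-S)\bigr)+\kappa e^{2s}\zeta(s-S).
\end{equation}
Then $0\leq U\leq9$ on $[1,S+1]$ and $U=\eta$ on $[3,S]$, which gives \ref{it:sm2}.

On $[1,2]$ the functions $U$ and $\rho$ depend only on $\eps$, and
\[
\int_1^2\bigl[\gamma U-3(U^2+(U')^2)\bigr]\rho\dd s=\eps\int_1^2\gamma u\dd s+O(\eps^2).
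\]
Since $\gamma>0$, we can fix $\eps$ so that this number is positive. Denote it by $3\Lambda$.

On $[2,\infty)$ we have $\gamma U\geq0$, and we estimate the integral of $(U^2+(U')^2)\rho$ with constants which depend only on $\zeta$. The interval $[2,3]$ contributes at most $C\eta^2$. The interval $[3,S]$ contributes at most $\eta^2\int_3^\infty e^{-2\eta(s-3)}\dd s=\eta/2$. The interval $[S,S+1]$ contributes at most $Ce^{-2\eta(S-3)}$. On $[S+1,\infty)$ we have $U'=2U$ and $\rho=\rho(S+1)e^{U(S+1)-U}$, so the substitution $\mathrm ds=\mathrm dU/(2U)$ gives the contribution
\[
\tfrac52\rho(S+1)\bigl(1+U(S+1)\bigr)\leq Ce^{-2\eta(S-3)} .
\]
Fix $\eta$ small and then $S_0$ large, so that $3\int_2^\infty(U^2+(U')^2)\rho\dd s\leq\Lambda$ for all $S\geq S_0$ and $\kappa\in(0,e^{-2S}]$. Lemma~\ref{lem:outer} then gives $\int_1^\infty I\rho\dd s\geq c_0+2\Lambda$.

On $(-\infty,1]$ take $U$ and $m$ from Lemma~\ref{lem:inner}. The two definitions fit together smoothly, $m$ is a profile, and \ref{it:sm1} holds. Define $g$ by $g(e^{2s})=\int_1^sU(t)\dd t$. Then $g\geq0$ and $2g'(e^{2s})=e^{-2s}U(s)$. By Lemma~\ref{lem:inner}\ref{it:in2} the function $g$ extends smoothly to $[0,\infty)$, and it is affine with slope $\kappa/2$ near infinity. Thus $V(x)=g(|x|^2)$ is admissible. Proposition~\ref{prop:bound} yields
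\[
Z\lambda_*(V)\geq(-c_0-\Lambda)+(c_0+2\Lambda)=\Lambda. \qedhere
\]
\end{proof}

\section{Polynomial potentials with positive Lyapunov exponents}\label{sec:poly}

Proposition~\ref{prop:poly} replaces the potential from Proposition~\ref{prop:smooth} by a polynomial. Its proof uses the semicontinuity property in Lemma~\ref{lem:lsc} and two classical inequalities from approximation theory.

\subsection{Semicontinuity with respect to the potential}

\begin{lemma}\label{lem:lsc}
Let $V$ and $V_n$, $n\in\N$, be admissible, assume that $V_n\to V$ in $C^2$ on compact sets, and assume that
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|x|>R}\bigl(1+|D^2V_n(x)|\bigr)e^{-2V_n(x)}\dd x=0 .
\end{equation}
Then $\liminf_{n\to\infty}\lambda_*(V_n)\geq\lambda_*(V)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lsc}]
Let $\mu_n\in\mc M(V_n)$, and mark the objects belonging to $V_n$ with the index $n$. The assumptions imply $\Pi_n\to\Pi$ in total variation. Hence every subsequence of $(\mu_n)$ has a further subsequence which converges weakly to a probability measure $\mu$ with first marginal $\Pi$. For $F\in C_c^\infty(\R^2\times\Sp)$ we have $\mc G_nF\to\mc GF$ uniformly, so $\mu\in\mc M(V)$. Moreover $Q_n\to Q$ locally uniformly and $|Q_n|\leq|D^2V_n|$. By \eqref{eq:tails} we conclude that $-\int Q_n\dd\mu_n\to-\int Q\dd\mu\geq\lambda_*(V)$ along this subsequence.
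\end{proof}

\subsection{Approximation by polynomials}

We use the following two facts (see \cite{DL}). By Jackson's theorem, a function with Lipschitz constant $M$ on an interval of length $l$ lies within uniform distance $CMl/k$ of a polynomial of degree at most $k$, where $C$ is universal. By Markov's inequality, a polynomial $P$ of degree at most $k$ satisfies $\sup|P'|\leq2k^2l^{-1}\sup|P|$ on such an interval.

\begin{prop}\label{prop:poly}
There exist $t_0>0$ and a polynomial $w$ with $w>0$ on $\R$ such that
\begin{equation}\label{eq:hat}
V(x)=\int_{t_0}^{|x|^2}(t-t_0)\,w(t)\dd t
\end{equation}
is admissible and satisfies $\lambda_*(V)>0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $V_0(x)=g(|x|^2)$ be one of the potentials from Proposition~\ref{prop:smooth}, and let $t_0=e$, which corresponds to $s=\frac12$. Then $g=0$ near $t_0$, the function $(t-t_0)g'(t)$ is non-negative, and $g'=\kappa/2$ near infinity. Hence $w_0(t)=g'(t)/(t-t_0)$ is smooth and non-negative on $[0,\infty)$, and it is bounded together with its derivatives.

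The first two derivatives of $(w_0+n^{-3})^{1/2}$ are bounded by $Cn^{3/2}$ and $Cn^{9/2}$, respectively. Apply Jackson's theorem with $k=n^{12}$ to the first derivative on $[0,n]$, and integrate. This produces polynomials $P_n$ of degree at most $n^{12}+1$ with
\[
\bigl\|P_n-(w_0+n^{-3})^{1/2}\bigr\|_{C^1([0,n])}\leq Cn^{-5}.
\]
Put $w_n=P_n^2+n^{-3}$, $g_n(t)=\int_{t_0}^t(\tau-t_0)w_n(\tau)\dd\tau$, and $V_n(x)=g_n(|x|^2)$. Then $V_n$ is admissible and of the form \eqref{eq:hat}. We have $\|w_n-w_0\|_{C^1([0,n])}\leq Cn^{-3}$, and therefore
\begin{equation}\label{eq:close}
\|g_n-g\|_{C^2([0,n])}\leq C/n\qquad\text{for } n\geq3 .
\end{equation}

We check \eqref{eq:tails}. With $t=|x|^2$ we have $|D^2V_n(x)|\leq2|g_n'(t)|+4t|g_n''(t)|$. On $\{t\leq n\}$ the integrand in \eqref{eq:tails} is at most $C(1+t)e^{-2g(t)}$ by \eqref{eq:close}, and this is a fixed integrable function.

Now let $n$ be large and $t>n$. The polynomial $g_n$ has degree at most $Cn^{12}$, and it is non-negative and increasing on $[t_0,t]$. Two applications of Markov's inequality on this interval give $|D^2V_n(x)|\leq Cn^{48}g_n(t)$. Moreover, \eqref{eq:close} and $w_n\geq n^{-3}$ give $g_n(t)\geq\frac14\kappa n+\frac12n^{-3}(t-n)^2$. Using $(1+g_n)e^{-2g_n}\leq e^{-g_n}$, we obtain
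\[
\int_{|x|^2>n}\bigl(1+|D^2V_n|\bigr)e^{-2V_n}\dd x\leq Cn^{48}\int_n^\infty e^{-g_n(t)}\dd t\leq Cn^{50}e^{-\kappa n/4}\longrightarrow0 .
\]
Lemma~\ref{lem:lsc} and $\lambda_*(V_0)>0$ now show that $\lambda_*(V_n)>0$ for all large $n$.
\end{proof}

\section{Separation of solutions with different initial values}\label{sec:two}

Proposition~\ref{prop:two} shows that $\lambda_*(V)>0$ keeps distinct solutions apart for all times. We first estimate the expected change of the logarithm of their distance, by means of Lemma~\ref{lem:occ}, and afterwards pass to a small negative power.

Let $E=\R^2\times\Sp\times[0,\infty)$, and for $(x,v,h)\in E$ put $\mc H(x,v,h)=\int_0^1D^2V(x+uhv)\dd u$. For initial values $x\neq y$ the difference $X^y_t-X^x_t$ solves a linear differential equation and hence never vanishes. We put
\[
h_t=|X^y_t-X^x_t|,\qquad \bar v_t=\frac{X^y_t-X^x_t}{h_t},\qquad \Xi_t=(X^x_t,\bar v_t,h_t).
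\]
Then
\begin{equation}\label{eq:pair}
\tfrac{\mathrm d}{\mathrm dt}\ln h_t=-\langle\bar v_t,\mc H(\Xi_t)\bar v_t\rangle\leq K,\qquad
\tfrac{\mathrm d}{\mathrm dt}\bar v_t=-\mc H(\Xi_t)\bar v_t+\langle\bar v_t,\mc H(\Xi_t)\bar v_t\rangle\bar v_t .
\end{equation}

\subsection{Time averages for nearby solutions}

\begin{lemma}\label{lem:occ}
Let $V$ be admissible, let $a>0$ and $M\geq2a$, let $G\in C(E,\R)$ equal $-M$ outside a compact set, and assume that $\int G(x,v,0)\,\mu(\mathrm dx,\mathrm dv)\leq-2a$ for all $\mu\in\mc M(V)$. Then there exist $T,h_*>0$ such that for all $x,y\in\R^2$ with $0<|x-y|\leq h_*$
\begin{equation}
\EE\Bigl[\int_0^TG(\Xi_t)\dd t\Bigr]\leq-aT .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Suppose not. Then for each $n\in\N$ there are initial values at a positive distance of at most $e^{-Kn}/n$ for which the probability measure $\mu_n=\frac1n\int_0^n\operatorname{Law}(\Xi_t)\dd t$ satisfies $\int G\dd\mu_n>-a$. By \eqref{eq:pair}, $\mu_n$ is concentrated on $\{h\leq1/n\}$. Along a subsequence, $\mu_n$ converges vaguely to a measure $\mu$ on $\{h=0\}$ of total mass $\theta\in[0,1]$.

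Let $F\in C_c^\infty(\R^2\times\Sp)$. Let $\bar{\mc G}F$ be the function on $E$ which is obtained from $\mc GF$ by replacing $D^2V(x)$ with $\mc H(x,v,h)$. It\^o's formula and \eqref{eq:pair} give $|\int\bar{\mc G}F\dd\mu_n|\leq2\sup|F|/n$. In the limit, $\int\mc GF\dd\mu=0$.

In particular, the first marginal of $\mu$ is a finite measure which annihilates $\frac12\Delta F-\langle\nabla V,\nabla F\rangle$ for all $F\in C_c^\infty(\R^2)$. Echeverr\'ia's theorem (see \cite[Theorem~4.9.17]{EK}) states that such a measure is invariant when the martingale problem is well posed, as it is here. So the first marginal is $\theta\Pi$, and $\mu/\theta\in\mc M(V)$ if $\theta>0$. Since $G+M$ is continuous and compactly supported,
\[
\int G\dd\mu_n\longrightarrow\int G\dd\mu-M(1-\theta)\leq-2a\theta-M(1-\theta)\leq-2a,
\]
which is a contradiction.
\end{proof}

\subsection{Negative moments of the distance between two solutions}

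\begin{prop}\label{prop:two}
Let $V$ be admissible with $\lambda_*(V)>0$. Then there exist $p\in(0,\frac14]$ and $c,C>0$ such that for all $t\geq0$ and all $x\neq y$
\begin{equation}\label{eq:two}
\EE\bigl[|X^x_t-X^y_t|^{-p}\bigr]\leq C\bigl(1+e^{-ct}|x-y|^{-p}\bigr)\,e^{(V(x)+V(y))/4}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Put $a=\lambda_*(V)/4$ and $H=\frac12\Delta V-\frac12|\nabla V|^2$. Fix $\vartheta\in(0,1]$ with $2\vartheta\int|H|\dd\Pi\leq a$, and define on $E$
\[
\Gamma(x,v,h)=\langle v,\mc H(x,v,h)v\rangle+\vartheta H(x)+\vartheta H(x+hv).
\]
Then $\int\Gamma(\cdot,\cdot,0)\dd\mu\leq-3a$ for all $\mu\in\mc M(V)$. By \eqref{eq:growth}, $\Gamma\to-\infty$ as $|x|+h\to\infty$, and $|\Gamma(x,v,0)|$ is bounded by a $\Pi$-integrable function of $x$. If $M$ is large, the bounded function $G=\max\{\Gamma,-M\}$ therefore satisfies the assumptions of Lemma~\ref{lem:occ}. Let $T$ and $h_*$ be given by that lemma. Since $e^u\leq1+u+u^2$ for $|u|\leq1$, there are $p\in(0,\frac14]$ and $\omega\in(0,1)$ such that
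\begin{equation}\label{eq:expG}
\EE\Bigl[\exp\Bigl(2p\int_0^TG(\Xi_t)\dd t\Bigr)\Bigr]\leq\omega^2\qquad\text{whenever }0<|x-y|\leq h_* .
\end{equation}

Consider the logarithmic quantity
\[
\Phi_t=-\ln h_t+\vartheta\bigl(V(X^x_t)+V(X^y_t)\bigr).
\]
With $N_t=|\nabla V(X^x_t)|^2+|\nabla V(X^y_t)|^2$, It\^o's formula and \eqref{eq:pair} give
\[
\mathrm d\Phi_t=\bigl(\Gamma(\Xi_t)-\tfrac\vartheta2N_t\bigr)\dd t+\vartheta\bigl\langle\nabla V(X^x_t)+\nabla V(X^y_t),\mathrm dW_t\bigr\rangle .
\]
The quadratic variation grows at a rate of at most $2\vartheta^2N_t$. For $q\in(0,\frac12]$ we have $q\vartheta^2\leq\vartheta/2$, and we also have $\Gamma\leq G$. Hence $\exp(q\Phi_t-q\int_0^tG(\Xi_u)\dd u)$ is a positive local supermartingale, and thus a supermartingale. The choice $q=p$ gives
\begin{equation}\label{eq:short}
\EE[e^{p\Phi_t}]\leq Ce^{p\Phi_0}\qquad\text{for all }t\in[0,T]\text{ and }x\neq y .
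\end{equation}
The choice $q=2p$, the Cauchy--Schwarz inequality, and \eqref{eq:expG} give $\EE[e^{p\Phi_T}]\leq\omega e^{p\Phi_0}$ if $|x-y|\leq h_*$.

Put $\Psi_t=\exp(\frac14(V(X^x_t)+V(X^y_t)))\geq1$. Then $h_t^{-p}\leq e^{p\Phi_t}\leq h_t^{-p}\Psi_t$. Using \eqref{eq:short} in the case $|x-y|>h_*$, we find for all $x\neq y$ that
\begin{equation}\label{eq:drift}
\EE[e^{p\Phi_T}]\leq\omega e^{p\Phi_0}+C\Psi_0 .
\end{equation}
By It\^o's formula the drift of $\Psi_t$ is at most $\frac14(H(X^x_t)+H(X^y_t))\Psi_t$. This is at most $C-\Psi_t$, because $H\to-\infty$ at infinity. Hence $\sup_{t\geq0}\EE[\Psi_t]\leq C\Psi_0$. The Markov property of the pair and \eqref{eq:drift} now yield
\[
\EE[e^{p\Phi_{nT}}]\leq\omega^ne^{p\Phi_0}+C\Psi_0\qquad\text{for all } n\geq0 .
\]
Together with \eqref{eq:short} for the intermediate times, this proves \eqref{eq:two}.
\end{proof}

\section{Failure of synchronization for gradient SDEs}\label{sec:main}

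Theorem~\ref{thm:main}, our main result, combines Propositions~\ref{prop:poly} and~\ref{prop:two}. Before proving it we use the freedom in the parameters of Proposition~\ref{prop:smooth} to obtain the perturbation result in Theorem~\ref{thm:OU}.

\subsection{Local perturbations of the Ornstein--Uhlenbeck potential}

\begin{theorem}\label{thm:OU}
Let $d=2$, $\sigma=1$, and $M>0$. Then there exists a rotation invariant $\psi\in C^\infty(\R^2)$, supported in $\{|x|\leq1/M\}$, such that for the potential $\frac12|x|^2+\psi(x)$
\begin{enumerate}
\item the Gibbs measure is within total variation distance $1/M$ of the Gaussian measure with density proportional to $e^{-|x|^2}$,
\item the top Lyapunov exponent is at least $M$,
\item and there is $p>0$ with $\sup_{t\geq0}\EE[|X^x_t-X^y_t|^{-p}]<\infty$ for all $x\neq y$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:OU}]
Let $V$ be the potential from Proposition~\ref{prop:smooth} with parameters $S$ and $\kappa$, and put $\tilde V(x)=V(x/\sqrt\kappa)$. Outside the disc $\mc D$ of radius $\sqrt\kappa e^{S+1}$ about the origin, $\tilde V$ equals $\frac12|x|^2$ plus a constant. Let $\psi$ be $\tilde V-\frac12|x|^2$ minus this constant. The constant does not affect the SDE.

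If $X$ solves the equation for $V$, then $\sqrt\kappa X_{t/\kappa}$ solves the equation for $\tilde V$ with a rescaled Brownian motion. The same scaling maps $\mc M(V)$ onto $\mc M(\tilde V)$, and so $\lambda_*(\tilde V)=\lambda_*(V)/\kappa$. By Proposition~\ref{prop:smooth}\ref{it:sm2},
\[
Z=Z_0+\frac{\rho(S+1)}{2\kappa},\qquad\text{where } Z_0=\int_{-\infty}^{S+1}e^{2s}\rho\dd s\leq e^{2S+2}.
\]
Together with Proposition~\ref{prop:smooth}\ref{it:sm3} this gives
\[
\lambda_*(\tilde V)\geq\frac\Lambda{\kappa Z}\geq\frac{\Lambda}{\kappa e^{2S+2}+e^{-2\eta(S-3)}} .
\]
Fix $S$ so large that the right-hand side exceeds $M$ for all sufficiently small $\kappa$.

The Gibbs measure of $\tilde V$ assigns to $\mc D$ the mass $Z_0/Z\leq2\kappa e^{20S+2}$. Both this mass and the radius of $\mc D$ tend to zero with $\kappa$. Outside $\mc D$ the Gibbs measure is proportional to the Gaussian measure. For small $\kappa$ we thus obtain the support property and (i). Item (ii) follows from \eqref{eq:top}, and (iii) from Proposition~\ref{prop:two}.
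\end{proof}

\subsection{Polynomial Mexican hat potentials}\label{sub:main}

Extend $W$ to a two-sided Brownian motion, and let $\Pi_n$ be the image of $\Pi$ under the solution map from time $-n$ to time $0$. By martingale convergence the random measures $\Pi_n$ converge weakly almost surely (see \cite{LeJan87,Arnold}). Their limit $\Pi_\infty$ is called the \emph{statistical equilibrium}. For a synchronizing SDE it is a random Dirac mass.

\begin{theorem}\label{thm:main}
Let $d=2$ and $\sigma=1$. Then there exist $p,c,C>0$ and a rotation invariant polynomial $V\colon\R^2\to[0,\infty)$ such that
\begin{enumerate}
\item\label{it:m1} $V$ is admissible, and its critical points are a non-degenerate local maximum at the origin and one circle of global minima,
\item\label{it:m2} for all $t\geq0$ and $x\neq y$
\begin{equation}
\EE\bigl[|X^x_t-X^y_t|^{-p}\bigr]\leq C\bigl(1+e^{-ct}|x-y|^{-p}\bigr)\,e^{(V(x)+V(y))/4},
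\end{equation}
\item\label{it:m3} for all $x\in\R^2$ and $v\in\R^2\setminus\{0\}$, almost surely $\liminf_{t\to\infty}\frac1t\ln|J^x_tv|\geq c/p$,
\item\label{it:m4} and almost surely $\Pi_\infty$ has no atoms and its support has Hausdorff dimension at least $p$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ from Proposition~\ref{prop:poly}. Then $\nabla V(x)=2(|x|^2-t_0)w(|x|^2)x$ with $w>0$, which gives \ref{it:m1}. Proposition~\ref{prop:two} gives \ref{it:m2}, with $p\leq\frac14$.

Let $|v|=1$. Apply \ref{it:m2} with $y=x+hv$, multiply by $h^p$, and let $h\downarrow0$. Fatou's lemma yields
\[
\EE\bigl[|J^x_tv|^{-p}\bigr]\leq Ce^{-ct}e^{V(x)/2}.
\]
For every $c'<c$, Chebyshev's inequality and the Borel--Cantelli lemma show that almost surely $|J^x_nv|\geq e^{c'n/p}$ for all large $n\in\N$. By \eqref{eq:FK} and \eqref{eq:growth} we have $|J^x_tv|\geq e^{-K}|J^x_nv|$ for $t\in[n-1,n]$. This proves \ref{it:m3}.

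The function $(x,y)\mapsto|x-y|^{-p}\in(0,\infty]$ is lower semicontinuous. The portmanteau theorem, Fatou's lemma, and \ref{it:m2} therefore give
\[
\EE\Bigl[\iint\frac{\Pi_\infty(\mathrm dx)\,\Pi_\infty(\mathrm dy)}{|x-y|^p}\Bigr]\leq\liminf_{n\to\infty}\iint\EE\bigl[|X^x_n-X^y_n|^{-p}\bigr]\,\Pi(\mathrm dx)\,\Pi(\mathrm dy)<\infty .
\]
The right-hand side is finite because $p<2$ and $e^{V/4}e^{-2V}$ is bounded and integrable. A probability measure of finite $p$-energy has no atoms, and by Frostman's energy criterion its support has Hausdorff dimension at least $p$. This proves \ref{it:m4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $V_2$ be the polynomial from Theorem~\ref{thm:main} and put
\[
V(x)=\sigma^2V_2\Bigl(\frac{x_1}\sigma,\frac{x_2}\sigma\Bigr)+\frac12\sum_{i=3}^dx_i^2 .
\]
This polynomial is non-negative, its Hessian is bounded from below, and $e^{-2V/\sigma^2}$ is integrable. The first two coordinates of $X^x/\sigma$ solve the planar equation with potential $V_2$ and unit noise. The norm of a vector in $\R^d$ is at least the norm of its first two coordinates. Hence \ref{it:intro1} and \ref{it:intro2} of Theorem~\ref{thm:intro} follow from \ref{it:m3} and \ref{it:m2} of Theorem~\ref{thm:main}, with $\lambda=c/p$. The statement on the shape of $V$ for $d=2$ follows from Theorem~\ref{thm:main}\ref{it:m1}.
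\end{proof}

\end{document}
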